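\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\CAT}{\mathrm{CAT}(-1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Shortest pants decompositions and shortest cut systems\\ of triangulated surfaces are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pants decomposition of a surface is a family of disjoint simple closed curves that cuts it into spheres with three holes. It has been open whether a pants decomposition of minimum total length can be computed in polynomial time. We show that the minimum length is \NP-hard to approximate within any constant factor, even on closed orientable surfaces triangulated with unit lengths and bounded degree. The same holds for the shortest family of $g$ disjoint curves that cuts a surface of genus $g$ into one planar piece. The proof passes through the minimum homologous chain problem over $\Z_2$ in a negatively curved $3$-complex.
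\end{abstract}

\section{Introduction}

Many algorithms on surfaces begin by cutting the surface into simple pieces, preferably along short curves. The complexity of finding an optimal cut is known in several basic cases. A shortest system of loops can be found in polynomial time~\cite{EW}, while finding a shortest cut graph~\cite{EH} or a shortest splitting cycle~\cite{CCELW} is \NP-hard. Pants decompositions, the standard way to take a surface apart in hyperbolic geometry, are missing from this list.

Formally, the \emph{shortest pants decomposition problem} is the following. Given a triangulated closed orientable surface $S$ of genus $g\ge 2$, find $3g-3$ disjoint simple closed curves of minimum total length that cut $S$ into spheres with three holes. Colin de Verdi\`ere and Lazarus~\cite{CL} showed how to shorten a given decomposition optimally within its homotopy class. The complexity of optimizing over all classes has remained open; see the survey~\cite{CdV}. We know of no earlier hardness result, even for exact computation.

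Our starting point is the work of Borradaile, Maxwell and Nayyeri~\cite{BMN} on minimum homologous chains. They observe that in codimension one, the $\Z_2$-chains homologous to a given chain correspond to the cuts of the dual graph. They obtain hard instances by thickening a graph into a surface, on which each edge is represented by a short \emph{edge ring}. We use both ideas. Edge rings give us short decompositions, and the correspondence between chains and cuts gives us a lower bound on the length of every decomposition.

\subsection{Our results}

\begin{theorem}\label{thm:pants}
For every constant $\alpha\ge1$, it is \NP-hard to approximate the length of a shortest pants decomposition within a factor of $\alpha$. This holds even for closed orientable surfaces given by simplicial triangulations with unit lengths and with degrees bounded by an absolute constant.
\end{theorem}

A \emph{cut system} of a surface of genus $g$ is a family of $g$ disjoint simple closed curves with connected complement. The complement is then planar.

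\begin{theorem}\label{thm:cut}
For every constant $\alpha\ge1$, it is \NP-hard to approximate the length of a shortest cut system within a factor of $\alpha$, under the same restrictions.
\end{theorem}

Both theorems come from one reduction. A Boolean variable is represented by the thickened $1$-skeleton of a $3$-manifold $V$ with boundary. This surface can be cut cheaply in two ways. One leaves only small pieces, and the other also leaves a copy of $\partial V$, whose parts we call \emph{sheets}. A sheet on its own is expensive to decompose. However, two oppositely oriented sheets that are joined at every vertex again form a thickened graph, and this is cheap to decompose. Asking that the sheets cancel in pairs imposes linear equations on the variables.

For the lower bound we map the surface to a negatively curved complex $X$ built from copies of $V$. Compressing the curves that become contractible in $X$ does not change the homology class of the surface. If the equations are far from satisfiable, every chain in this class is large, and negative curvature forces the compressed surface to have large genus. So many curves are non-contractible in $X$, and we build $X$ so that most such curves are long.

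The genus of our surfaces is unbounded. We make no claim about surfaces of fixed genus with many boundary components.

\subsection{Related work}

\paragraph{Pants decompositions}
Colin de Verdi\`ere, Hubard and de Mesmay~\cite{CHM} compute a decomposition of length $O(g^{3/2}t^{1/2})$ on a surface with $t$ triangles. Guth, Parlier and Young~\cite{GPY} show that random surfaces need length at least $t^{7/6-\varepsilon}$. For the Euclidean plane with punctures, Poon and Thite~\cite{PT} give an approximation scheme. Eppstein~\cite{Epp} gives fast constant-factor approximations for the punctured Euclidean and hyperbolic planes. By Theorem~\ref{thm:pants}, these guarantees do not extend to general surfaces unless $\textsf{P}=\NP$.

\paragraph{Homologous chains over $\Z_2$}
Chen and Freedman~\cite{CF} encode linear equations in a complex to show that a smallest cycle in a homology class is hard to approximate within any constant. Borradaile, Maxwell and Nayyeri~\cite{BMN} treat manifolds and embedded complexes. Our complex $X$ draws on both. It is a manifold away from certain surfaces, and it branches along these surfaces to encode equations. Unlike in those problems, the input of our problem does not specify a homology class.

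\paragraph{Tools from geometry}
The surface representing a variable is a Heegaard surface of $V$. Compressing such a surface on both sides is the weak reduction of Casson and Gordon~\cite{CG}, and Lackenby~\cite{Lac} relates such compressions to the expansion of finite covers. Bounding area by genus through straightening is due to Thurston and Gromov~\cite{Gro}, and the projection to a skeleton is due to Federer and Fleming~\cite{FF}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} contains definitions and the results we cite. Section~\ref{sec:complex} constructs the complex $X$. Section~\ref{sec:surface} constructs the surface and proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ hide \emph{absolute} constants. In particular, these constants do not depend on $\alpha$.

\paragraph{Surfaces and curves}
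Let $S$ be a triangulated closed connected orientable surface of genus at least two. The \emph{length} of a curve in general position is its number of crossings with the dual graph. This is the usual model, in which disjoint curves may run side by side along an edge and each pays for it. A cycle of $\ell$ edges has length $\ell$, and a closed curve of length $\ell$ is homotopic to a closed walk with $\ell$ edges.

A \emph{planarizing system} is a family of disjoint, pairwise non-homotopic simple closed curves that cuts $S$ into pieces of genus zero. Pants decompositions and cut systems are planarizing systems. Every pants decomposition contains a cut system: take the curves outside a spanning tree of the adjacency graph of the pieces.

\begin{lemma}\label{lem:complete}
There is a non-decreasing function $\Lambda$ with the following property. If disjoint edge cycles of total length $\ell$ cut $S$ into pieces with $t_1,t_2,\dots$ triangles, then $S$ has a pants decomposition of length at most $\ell+\sum_i\Lambda(t_i)$.
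\end{lemma}
\begin{proof}
Each piece can be cut by interior curves into spheres with at most three holes. There are finitely many ways to glue $t$ triangles, so the length needed is bounded by a function of $t$. Now, while some piece is a disk or an annulus, erase one of its boundary curves. The other side of this curve is a different piece, since $S$ is not a torus. The merged piece is a sphere with at most three holes, and it has a hole since $S$ is not a sphere. The process ends with a pants decomposition.
\end{proof}

\paragraph{Homology}
We use cellular homology over $\Z_2$. A chain $Z$ is a set of cells, and $|Z|$ is its cardinality. The $2$-cycles homologous to a $2$-cycle $Z$ are the chains $Z\oplus\partial Y$, where $Y$ is a set of $3$-cells. A map $f$ from a closed surface $S$ to a complex $X$ determines a class $f_*[S]\in H_2(X;\Z_2)$.

\paragraph{Negative curvature}
We refer to~\cite{BH} for $\CAT$ spaces. Gluing $\CAT$ spaces along a common complete convex subspace gives a $\CAT$ space. The universal cover of a compact connected locally $\CAT$ length space is $\CAT$, and hence contractible. We also need the following case of the majorization theorem.

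\begin{lemma}[Reshetnyak~\cite{Res}]\label{lem:resh}
For every geodesic triangle in a $\CAT$ space, there is a $1$-Lipschitz map from the solid triangle in $\Hyp^2$ with the same side lengths that takes each side isometrically onto the corresponding side.
\end{lemma}

\paragraph{Expanders and linear equations}
A graph has \emph{expansion} at least $h$ if every set $Y$ of at most half of its vertices has at least $h|Y|$ outgoing edges.

\begin{lemma}[Salehi Golsefidy and Varj\'u~\cite{SV}, Theorem 1]\label{lem:sv}
Let $G\le \mathrm{GL}_d(\Z)$ be generated by a finite symmetric set, and suppose that the identity component of its Zariski closure is perfect. Then there is $h>0$ such that for all sufficiently large primes $p$, the image of $G$ modulo $p$ has a Cayley graph of expansion at least $h$ with respect to these generators.
\end{lemma}

\begin{lemma}[H\aa stad~\cite{Has}]\label{lem:hastad}
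For every $\eta>0$, given $m$ equations of the form $x+y+z=b$ over $\Z_2$, it is \NP-hard to distinguish the case that some assignment violates at most $\eta m$ equations from the case that every assignment violates at least $m/3$.
\end{lemma}

\section{From linear equations to homologous chains}\label{sec:complex}

In this section we put the equations into a normal form and build the complex $X$. We then prove three facts about $X$. A certain homology class has only large representatives, few short loops are non-contractible, and surfaces of small genus represent only classes with small representatives.

\subsection{Linear equations to signed systems}

A \emph{signed system} has a set $U$ of $n$ variables, a sign $s(u)\in\{\pm1\}$ for each $u\in U$, and constraints of the form
\[
c_e+\sum_{u\in e}s(u)\,x_u=0,\qquad c_e\in\{-1,0,1\}.
\]
Each constraint $e$ involves at most five variables, among which both signs occur. Each constraint has a color in $\{1,2,3\}$, and each variable is in exactly one constraint of each color. Finally, the incidence graph of variables and constraints is connected.

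\begin{lemma}\label{lem:signed}
There is an absolute constant $\sigma>0$ such that for every $\eta>0$ it is \NP-hard to distinguish between the following signed systems:
\begin{enumerate}
\item[(i)] \emph{yes-instances}, where some $x\in\{0,1\}^U$ violates at most $\eta n$ constraints over $\Z$, and
\item[(ii)] \emph{no-instances}, where every $x\in\{0,1\}^U$ violates at least $\sigma n$ constraints modulo $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply the expander replacement of Papadimitriou and Yannakakis~\cite{PY} to Lemma~\ref{lem:hastad}, used with $\eta/2$. First make the given system connected by adding at most $m$ equations, each containing a fresh variable. This does not change the minimum number of violated equations.

An \emph{equality} is a constraint $x_u-x_v=0$ with $s(u)=1$ and $s(v)=-1$. A \emph{circuit} is a cyclic sequence of an even number of new variables with alternating signs, in which consecutive variables are joined by equalities colored alternately $1$ and $2$.

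For each original variable, take a graph of degree $O(1)$ and expansion $\Omega(1)$ on the set of its occurrences. Give an occurrence of degree $d$ a circuit of $2d+2$ variables. For each edge $oo'$ of this graph, add two equalities of color $3$. One joins a positive variable of $o$ to a negative variable of $o'$, and the other joins a negative variable of $o$ to a positive variable of $o'$. Use each variable at most once, so that one variable of each sign remains in every circuit.

For each equation $x+y+z=b$, let $x^\pm,y^\pm,z^\pm$ be the remaining variables of its three occurrences. Add a circuit with four variables $t_1^\pm,t_2^\pm$, and add the following constraints of color $3$:
\[
x^++y^++z^+-t_1^--t_2^--b=0,\qquad -x^--y^--z^-+t_1^++t_2^++b=0 .
\]
The result is a signed system with $m\le n=O(m)$.

Given an assignment of the original variables, copy it to the circuits of their occurrences. For each satisfied equation, set its four $t$-variables to $(x+y+z-b)/2\in\{0,1\}$. Set all other $t$-variables to $0$. At most two constraints are violated per violated equation, which gives (i).

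Conversely, suppose that an assignment violates $v$ constraints modulo $2$. Circuits have size $O(1)$, so we can make every circuit constant while violating $O(v)$ constraints. Give each original variable the majority value of its occurrences. By expansion, only $O(v)$ occurrences disagree with the majority. The $t$-variables now cancel modulo $2$, so $O(v)$ original equations are violated. If every assignment violates $m/3$ of them, then $v=\Omega(m)=\Omega(n)$, which gives (ii).
\end{proof}

\subsection{The block}

Let $P$ be the regular right-angled dodecahedron in $\Hyp^3$. Fix three pairwise disjoint faces $F_1,F_2,F_3$, for example the faces at the far ends of the three edges at one vertex. Call the other nine faces \emph{ordinary}. Let $W$ be the group generated by the reflections in the ordinary faces. Let $W_i\le W$ be generated by the reflections in the five faces adjacent to $F_i$.

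We use standard facts about reflection groups~\cite{Dav}. The translates of $P$ under $W$ tile a convex set $\widetilde V\subset\Hyp^3$. Its boundary is a union of disjoint planes, the translates of the planes $\Pi_i\supset F_i$. The stabilizer of $\Pi_i$ in $W$ is $W_i$, which acts on $\Pi_i$ with fundamental domain $F_i$. Each $W_i$ has infinite index in $W$, because its limit set is one circle and the limit set of $W$ contains several.

\begin{lemma}\label{lem:quotient}
There is an absolute constant $h>0$ such that for every finite set $B\subset W$ and every $\omega>0$, there is a finite quotient $\rho\colon W\to Q$ with the following properties.
\begin{enumerate}
\item[(i)] The kernel is torsion-free, preserves orientation, and contains no element of $B\setminus\{1\}$.
\item[(ii)] For $i=1,2,3$, we have $\rho(w)\notin\rho(W_i)$ for all $w\in B\setminus W_i$, and $|\rho(W_i)|\le\omega|Q|$.
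\item[(iii)] The Cayley graph of $Q$ with respect to the nine reflections has expansion at least $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi=(1+\sqrt5)/2$. In the hyperboloid model, the outward unit normals of two distinct faces of $P$ have inner product $0$, $-\varphi$ or $-\varphi^2$. So the normals span a free $\Z[\varphi]$-module $L$ of rank four, and $W$ preserves $L$. This gives $W\le\mathrm{GL}_4(\Z[\varphi])\le\mathrm{GL}_8(\Z)$. Let $\rho$ be reduction modulo a large odd prime $p$.

The kernel is torsion-free by Minkowski's lemma. It preserves orientation because the determinants $\pm1$ of the $4\times4$ matrices differ modulo $p$. It avoids $B\setminus\{1\}$ when $p$ is large. This proves (i).

The group $W_i$ fixes the normal $\nu_i$ of $F_i$. If $w\notin W_i$, then $w\nu_i\ne\nu_i$, and this remains true modulo all large $p$. Hence any finite number of distinct cosets of $W_i$ remain distinct in $Q$ when $p$ is large. As the index is infinite, this proves (ii).

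Over $\C$, the $8$-dimensional representation is the sum of the $4$-dimensional one and its Galois conjugate. So the Zariski closure $\mathbf G$ of $W$ lies in $\mathrm O_4(\C)\times\mathrm O_4(\C)$. By Borel density applied to $W_1$ and $W_2$, the first projection of $\mathbf G$ contains two distinct copies of $\mathrm{SO}_3(\C)$. Since $\mathfrak{so}_3$ is a maximal subalgebra of $\mathfrak{so}_4$, this projection contains $\mathrm{SO}_4(\C)$. By Galois conjugation, so does the second. The radical of $\mathbf G$ therefore projects trivially to both factors. Thus the identity component of $\mathbf G$ is semisimple, hence perfect, and Lemma~\ref{lem:sv} gives (iii).
\end{proof}

Given such a quotient, the \emph{block} is $V=\ker\rho\backslash\widetilde V$. It is a compact connected oriented hyperbolic $3$-manifold with totally geodesic boundary. It is tiled by $N=|Q|$ copies of $P$, which we call \emph{chambers} and index by $Q$. The chambers are embedded, as the kernel is torsion-free. Crossing the ordinary face with reflection $w$ leads from chamber $q$ to chamber $q\rho(w)$. So the dual graph of $V$ is the Cayley graph in (iii).

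We have $\partial V=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$, where the surface $\Sigma_i$ consists of the $N$ copies of the pentagon $F_i$. The components of $\Sigma_i$ correspond to the cosets $q\rho(W_i)$, which we call \emph{$i$-cosets}. Call $q\in Q$ \emph{even} if it is the image of an orientation-preserving element, and \emph{odd} otherwise. Each $i$-coset has equally many even and odd elements.

An \emph{$i$-shuffle} is a parity-preserving permutation $\pi$ of $Q$ such that $\pi(q\rho(w))=\pi(q)\rho(w)$ for all $q\in Q$ and $w\in W_i$. By permuting the pentagons, it defines an orientation-preserving cellular isometry of $\Sigma_i$.

\subsection{Signed systems to minimum homologous chain}

Fix a block $V$ and $i$-shuffles $\pi_{i,j}$ for $1\le i\le3$ and $1\le j\le5$. Given a signed system, we build the complex $X$ as follows. Take a copy $V_u$ of $V$ for each variable $u$, and a copy $\Sigma_e$ of $\Sigma_i$ for each constraint $e$ of color $i$. Number the variables of each constraint. If $u$ is the $j$th variable of $e$, glue $\Sigma_i\subset\partial V_u$ to $\Sigma_e$ by $\pi_{i,j}$.

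The complex $X$ is connected and has $Nn$ chambers, and each of its cells meets $O(1)$ others. Near a point of $\Sigma_e$, it consists of hyperbolic half-balls glued along their flat sides. Hence $X$ is locally $\CAT$, and in particular $\pi_2(X)=0$. We define the $2$-cycle
\[
Z=\bigoplus_{e\,:\,c_e\ne0}\Sigma_e .
\]
The next proof applies the correspondence of~\cite{BMN} between homologous chains and dual cuts inside each block.

\begin{lemma}\label{lem:chain}
For a no-instance, every $2$-cycle homologous to $Z$ has $\Omega(Nn)$ pentagons.
\end{lemma}
\begin{proof}
Let $Z'=Z\oplus\partial Y$, where $Y$ is a set of chambers. Set $x_u=1$ if more than half of the chambers of $V_u$ lie in $Y$, and $x_u=0$ otherwise. Call a chamber of $V_u$ a \emph{minority} chamber if its membership in $Y$ disagrees with $x_u$, and let $\mu_u$ be the number of these. The interior pentagons of $V_u$ that lie in $Z'$ form the cut defined by $Y$ in the dual graph of $V_u$. Thus $|Z'|\ge h\sum_u\mu_u$.

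Let $e$ be a constraint that $x$ violates modulo $2$. A pentagon of $\Sigma_e$ that lies on no minority chamber has coefficient $c_e+\sum_{u\in e}x_u\equiv1$ in $Z'$. Each chamber has three pentagons on the surfaces $\Sigma_e$, so
\[
\sigma nN\le |Z'|+3\sum_u\mu_u\le(1+3/h)\,|Z'|.\qedhere
\]
\end{proof}

Lemma~\ref{lem:chain} holds for any choice of shuffles, and we use this freedom to destroy short loops. A \emph{gallery} is a walk on the chambers of $X$ in which each step crosses a specified pentagon into a different chamber. It determines a path through the centers of these chambers and pentagons. A chamber is \emph{$R$-thin} if a non-contractible closed gallery with at most $R$ steps starts there.

\begin{lemma}\label{lem:thin}
For every integer $R\ge1$ and every $\delta>0$, the block and the shuffles can be chosen so that for every signed system, at most $\delta Nn$ chambers of $X$ are $R$-thin.
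\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:quotient} with $B$ the set of elements of word length at most $R$, and with a value $\omega\le1/(4R)$ chosen below.

A step of a gallery either crosses an ordinary face or is a \emph{switch}. A switch of type $(i,j,j')$, where $j\neq j'$, passes from the $j$th to the $j'$th variable of a constraint of color $i$. It changes the index $q$ of the chamber to $\pi_{i,j'}^{-1}\pi_{i,j}(q)$. Since $\widetilde V$ is simply connected, the part of a gallery between two switches is determined up to homotopy by its first chamber and an element of $W$. So we can describe a gallery by a word
\[
w_0\,\tau_1\,w_1\cdots\tau_r\,w_r,
\]
where the $w_k$ lie in $W$ and the $\tau_k$ are types of switches.

Suppose that $\tau_k$ and $\tau_{k+1}$ have the same color $i$ and that $w_k\in W_i$. Both switches then cross the same surface $\Sigma_e$. Writing $w_k$ in the generators of $W_i$, we may assume that the part between them runs along $\Sigma_e$, and slide this part back across $\Sigma_e$. This replaces $w_{k-1}$ by $w_{k-1}w_k$, and the two switches merge or cancel. Call a word \emph{reduced} if this operation does not apply.

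It follows that an $R$-thin chamber starts a non-contractible closed gallery whose word is reduced, with $r\le R$ and all $w_k\in B$. If $r=0$, then $w_0\neq1$ and $\rho(w_0)=1$, contradicting Lemma~\ref{lem:quotient}(i). So $r\ge1$. The number of possible words is at most some $K$ that depends only on $R$. Each word acts on $Q$ in a way that does not depend on the signed system. It therefore suffices to choose the shuffles so that at most $\delta N$ elements of $Q$ are fixed by one of these words.

Choose the shuffles independently and uniformly at random, and fix a word and an element $q$. Evaluating the word at $q$ takes $2r$ applications of shuffles and their inverses. Let the $k$th application send $a_k$ to $b_k$. We reveal each $i$-shuffle one $i$-coset at a time, as needed, and call an application \emph{fresh} if its value has not been revealed earlier. The first application is fresh. In a fresh application, $b_k$ is uniform among the elements of the correct parity outside at most $2R$ used cosets. There are at least $N/4$ such elements.

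Suppose that the first $k$ applications are fresh, and that the next one uses $\pi_{i,j}$ or its inverse. If it is not fresh, then $a_{k+1}$ lies in the $i$-coset of $a_l$ or $b_l$, for some application $l\le k$ that also uses $\pi_{i,j}$ or its inverse. We claim that this point is not $b_k$. If $k$ is odd, applications $k$ and $k+1$ belong to the same switch and use different shuffles. If $k$ is even, then $a_{k+1}=b_k\rho(w_{k/2})$. If application $k$ also has color $i$, then $w_{k/2}\notin W_i$ because the word is reduced. So $a_{k+1}$ and $b_k$ lie in different $i$-cosets, by Lemma~\ref{lem:quotient}(ii).

The other points $a_1,\dots,a_k,b_1,\dots,b_{k-1}$ are known before $b_k$ is drawn. Their $i$-cosets contain at most $2k\omega N$ elements, so application $k+1$ fails to be fresh with probability at most $8k\omega$. If the last application is fresh, the word returns to $q$ with probability at most $4/N\le4\omega$. In total, the word fixes $q$ with probability at most $20R^2\omega$. Choose $\omega$ so that $20R^2\omega K\le\delta$. Then the expected number of elements fixed by some word is at most $\delta N$.
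\end{proof}

Finally, we relate the size of a chain to the genus of a surface.

\begin{lemma}\label{lem:genus}
Let $f$ be a continuous map from a closed connected orientable surface $S'$ of genus $g$ to $X$. Then $f_*[S']$ is represented by a $2$-cycle with $O(g)$ pentagons. In particular, it is zero if $g=0$.
\end{lemma}
\begin{proof}
The case $g=0$ follows from $\pi_2(X)=0$. Otherwise, divide $S'$ into $4g-2$ triangles with a single common vertex. Replace the image of each edge by the geodesic homotopic to it with fixed endpoints. The boundary of each triangle now lifts to a geodesic triangle in the universal cover, which we fill using Lemma~\ref{lem:resh}. The new map is homotopic to $f$ because $\pi_2(X)=0$. A hyperbolic triangle has area less than $\pi$, so the image of the new map has area at most $4\pi g$.

In each chamber, project the image radially onto the boundary of the chamber. The center $z$ of the projection is chosen uniformly from a fixed small ball in the interior, and almost every $z$ misses the image. At a point $y$, the projection multiplies area by $O(d(y,z)^{-2})$. In dimension three, the average of this factor over $z$ is $O(1)$. So for a suitable choice of centers we obtain a homotopic map into the $2$-skeleton whose image has area $O(g)$.

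This map determines a cellular $2$-cycle in the class $f_*[S']$. If the image misses an interior point of a pentagon, that pentagon has coefficient zero. Thus every pentagon of the cycle is covered by the image, and there are $O(g)$ of them.
\end{proof}

\section{From homologous chains to pants decompositions}\label{sec:surface}

We now build the input surface $S$ and a map $f\colon S\to X$ with $f_*[S]=[Z]$. The map is used only in the analysis.

\subsection{Construction of the surface}

\paragraph{Variables}
Attach an outer collar to $V$, and thicken the $1$-skeleton of $V$ as in~\cite{BMN}: place a small ball at each vertex and a thin solid tube along each edge. Let $T$ be the boundary of their union. It is a closed connected oriented surface, made of \emph{vertex spheres} (with holes) and \emph{edge tubes}. It carries two families of curves, each consisting of disjoint curves.
\begin{itemize}
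\item Each edge tube has an \emph{edge ring} around its middle. Cutting $T$ along the edge rings leaves a sphere with $O(1)$ holes at each vertex.
\item Each pentagon of $V$, including those of $\partial V$, meets $T$ in a \emph{face ring}. Cutting $T$ along the face rings leaves a sphere with twelve holes in each chamber, together with the part of $T$ in the collar. That part is a copy of $\partial V$ with a disk removed from each pentagon.
\end{itemize}
We call the three perforated copies of $\Sigma_1,\Sigma_2,\Sigma_3$ the \emph{sheets} of $T$.

For each variable $u$, take a copy $T_u$ of $T$, with its orientation reversed if $s(u)=-1$. For each constraint $e$ containing $u$, the gluing map of $X$ identifies one sheet of $T_u$ with $\Sigma_e$, apart from the holes. We call it a sheet of $e$ with sign $s(u)$. If $c_e\neq0$, we add a new copy of $\Sigma_e$, without holes, as a \emph{constant sheet} of $e$ with sign $c_e$, and we orient it accordingly. Shuffles preserve orientation, so the sign of every sheet is its orientation relative to $\Sigma_e$.

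\paragraph{Constraints}
A \emph{link} of $e$ is a pair of sheets of $e$ with opposite signs. There are at most nine links. Around each vertex $a$ of $\Sigma_e$, fix a small disk $D_a$. On a sheet of $T_u$ we take this disk to lie on the vertex sphere of $a$, away from all edge rings and face rings. Inside $D_a$, choose disjoint subdisks, one for each link.

For each link and each vertex $a$, remove the corresponding subdisk from both sheets of the link, and glue the two boundary circles by the identity. We call the glued circle a \emph{neck}. Let $S$ be the resulting closed surface. It is orientable because linked sheets have opposite signs. It is connected because the signed system is connected and every constraint has variables of both signs. Its genus is at least that of $T$, and so at least two.

Each link carries one more family of curves. For each edge $ab$ of $\Sigma_e$, draw an arc from the link's subdisk at $a$ to its subdisk at $b$, following $ab$ outside $D_a\cup D_b$. Choose these arcs to be pairwise disjoint and to avoid the subdisks of the other links. The copies of an arc on the two sheets form a closed curve, which we call a \emph{link ring}.

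The arcs and subdisks of a link divide $\Sigma_e$ into one disk for each pentagon. Consequently, if we separate the two sheets of a link from the rest of $S$ along their face rings and their other necks, the link rings cut them into spheres with $O(1)$ holes, one for each pentagon. In other words, the two sheets form a thickening of the dual graph of $\Sigma_e$, and the link rings are its edge rings.

\paragraph{The triangulation}
Divide $S$ into \emph{patches}: the vertex spheres, the edge tubes, the perforated disks $D_a$ of the constant sheets, and the remaining parts of the pentagons of the constant sheets. Each patch meets $O(1)$ other patches and $O(1)$ rings and necks. We can draw these curves so that each patch shows one of a fixed finite list of patterns, independent of $V$ and of the signed system.

Triangulate the patterns compatibly and subdivide twice barycentrically. This gives a simplicial triangulation of $S$ with degree $O(1)$ and with $O(1)$ triangles in each patch, in which every ring and every neck is a cycle of $O(1)$ edges. It has $O(Nn)$ triangles. For a fixed block and fixed shuffles, it can be computed in polynomial time.

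\paragraph{The map}
On $T_u$, the map $f$ collapses each vertex sphere to its vertex of $V_u$ and each edge tube to its edge. On a constant sheet, $f$ is a map to $\Sigma_e$ that is homotopic to the identity, collapses each $D_a$ to $a$, and takes each pentagon to itself. The two sides of a neck go to the same vertex of $X$, so $f$ is continuous on $S$. The removed subdisks go to points and each $T_u$ goes into the $1$-skeleton. Hence only the constant sheets contribute to the homology class, and
\begin{equation}\label{eq:class}
f_*[S]=[Z].
\end{equation}

\subsection{Assignments give short decompositions}

\begin{lemma}\label{lem:upper}
There are an absolute constant $c_0$ and a function $M$ with the following property. If some $x\in\{0,1\}^U$ violates at most $v$ constraints over $\Z$, then $S$ has a pants decomposition of length at most $c_0Nn+M(N)\,v$.
\end{lemma}
\begin{proof}
Call a sheet \emph{live} if it is a constant sheet or belongs to some $T_u$ with $x_u=1$. A satisfied constraint has equally many live sheets of each sign. Match them in pairs of opposite signs, and call the corresponding links \emph{active}. No link of a violated constraint is active. We cut $S$ along the following curves:
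\begin{enumerate}
\item[(i)] the edge rings of each $T_u$ with $x_u=0$,
\item[(ii)] the face rings of each $T_u$ with $x_u=1$,
\item[(iii)] the necks of all inactive links, and
\item[(iv)] the link rings of all active links.
\end{enumerate}
These curves are disjoint. Indeed, necks avoid edge rings and face rings. The link rings in (iv) lie on live sheets, they avoid the face rings and the necks of other links, and each sheet is in at most one active link. The total length of the curves is $O(Nn)$.

The resulting pieces are of four kinds. There is one piece for each vertex of a block with $x_u=0$, one for each chamber of a block with $x_u=1$, and one for each pentagon of an active link. These are $O(Nn)$ pieces with $O(1)$ triangles each. The remaining pieces are the components of the live sheets of violated constraints. Each violated constraint contributes $O(N)$ triangles to them. The statement follows from Lemma~\ref{lem:complete}.
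\end{proof}

\subsection{Large chains force long decompositions}

\begin{lemma}\label{lem:lower}
There is an absolute constant $c_1>0$ with the following property. For every integer $\lambda\ge1$, the block and the shuffles can be chosen so that for every no-instance, every planarizing system of $S$ has length at least $c_1\lambda Nn$.
\end{lemma}
\begin{proof}
Fix a planarizing system. Call one of its curves \emph{trivial} if its image under $f$ is contractible in $X$, and let $k$ be the number of non-trivial curves. We first bound $k$ from below, for any block and any shuffles.

Cut $S$ along the trivial curves and cap the new boundary circles with disks. This gives a closed orientable surface $S'$, possibly disconnected. Extend $f$ to a map $f'\colon S'\to X$ by using the same null-homotopy on the two caps of each trivial curve. The two caps cancel, so $f'_*[S']=[Z]$ by~\eqref{eq:class}.

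Cutting $S'$ along the $k$ remaining curves leaves only pieces of genus zero, and each cut lowers the total genus by at most one. So the genera of the components of $S'$ sum to at most $k$. Applying Lemma~\ref{lem:genus} to each component gives a cycle homologous to $Z$ with $O(k)$ pentagons. By Lemma~\ref{lem:chain},
\[
k\ge 2c_1Nn
\]
for an absolute constant $c_1>0$.

Next we count the non-trivial curves of length at most $\lambda$. The image of each patch lies in one cell of $X$. So we can assign to each edge of $S$ a chamber containing its image, with $O(1)$ edges assigned to each chamber. The chambers containing a given point of $X$ are connected by galleries of $O(1)$ steps through pentagons that contain the point. Hence the image of a closed walk with at most $\lambda$ edges is homotopic to a closed gallery with at most $R=O(\lambda)$ steps, starting at the chamber assigned to the first edge.

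A non-trivial curve of length at most $\lambda$ is therefore homotopic to a closed walk with at most $\lambda$ edges whose first edge is assigned to an $R$-thin chamber. Distinct curves of the system give distinct walks, because they are not homotopic. The triangulation has degree $O(1)$, so each chamber accounts for at most $c_2^{\lambda}$ such walks, where $c_2$ is an absolute constant.

Choose the block and the shuffles by Lemma~\ref{lem:thin}, with this $R$ and with $\delta=c_1/c_2^{\lambda}$. Then at most $c_1Nn$ non-trivial curves have length at most $\lambda$. At least $c_1Nn$ curves remain, and each is longer than $\lambda$.
\end{proof}

\subsection{Wrap up (Proofs of Theorems~\ref{thm:pants} and~\ref{thm:cut})}

Let $\alpha\ge1$. First choose an integer $\lambda$ with $c_1\lambda>\alpha(c_0+1)$. Next choose the block and the shuffles by Lemma~\ref{lem:lower}. They form a finite object that depends only on $\alpha$, and they determine $N$. Finally, choose $\eta>0$ with $\eta M(N)\le N$. This order of choices is valid because the constant $\sigma$ of Lemma~\ref{lem:signed} does not depend on $\eta$.

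Given a signed system from Lemma~\ref{lem:signed}, we construct $S$ in polynomial time. For a yes-instance, Lemma~\ref{lem:upper} gives a pants decomposition of length at most $(c_0+1)Nn$, and this decomposition contains a cut system. For a no-instance, Lemma~\ref{lem:lower} shows that every pants decomposition and every cut system has length at least
\[
c_1\lambda Nn>\alpha(c_0+1)Nn .
\]
An $\alpha$-approximation of either minimum therefore distinguishes yes-instances from no-instances. \qed

\begin{thebibliography}{99}

\bibitem{BMN} G.~Borradaile, W.~Maxwell and A.~Nayyeri. Minimum bounded chains and minimum homologous chains in embedded simplicial complexes. In \emph{Proc.\ SoCG}, 2020. arXiv:2003.02801.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{CG} A.~J. Casson and C.~McA. Gordon. Reducing Heegaard splittings. \emph{Topology Appl.} 27, 1987.

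\bibitem{CCELW} E.~W. Chambers, \'E.~Colin de Verdi\`ere, J.~Erickson, F.~Lazarus and K.~Whittlesey. Splitting (complicated) surfaces is hard. \emph{Comput.\ Geom.} 41, 2008.

\bibitem{CF} C.~Chen and D.~Freedman. Hardness results for homology localization. \emph{Discrete Comput.\ Geom.} 45, 2011.

\bibitem{CdV} \'E.~Colin de Verdi\`ere. Computational topology of graphs on surfaces. In \emph{Handbook of Discrete and Computational Geometry}, third edition, Chapter 23. CRC Press, 2017.

\bibitem{CHM} \'E.~Colin de Verdi\`ere, A.~Hubard and A.~de Mesmay. Discrete systolic inequalities and decompositions of triangulated surfaces. \emph{Discrete Comput.\ Geom.} 53, 2015.

\bibitem{CL} \'E.~Colin de Verdi\`ere and F.~Lazarus. Optimal pants decompositions and shortest homotopic cycles on an orientable surface. \emph{J.~ACM} 54, 2007.

\bibitem{Dav} M.~W. Davis. \emph{The Geometry and Topology of Coxeter Groups}. Princeton University Press, 2008.

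\bibitem{Epp} D.~Eppstein. Squarepants in a tree: sum of subtree clustering and hyperbolic pants decomposition. \emph{ACM Trans.\ Algorithms} 5, 2009.

\bibitem{EH} J.~Erickson and S.~Har-Peled. Optimally cutting a surface into a disk. \emph{Discrete Comput.\ Geom.} 31, 2004.

\bibitem{EW} J.~Erickson and K.~Whittlesey. Greedy optimal homotopy and homology generators. In \emph{Proc.\ SODA}, 2005.

\bibitem{FF} H.~Federer and W.~H. Fleming. Normal and integral currents. \emph{Ann.\ of Math.} 72, 1960.

\bibitem{Gro} M.~Gromov. Volume and bounded cohomology. \emph{Publ.\ Math.\ IH\'ES} 56, 1982.

\bibitem{GPY} L.~Guth, H.~Parlier and R.~Young. Pants decompositions of random surfaces. \emph{Geom.\ Funct.\ Anal.} 21, 2011.

\bibitem{Has} J.~H\aa stad. Some optimal inapproximability results. \emph{J.~ACM} 48, 2001.

\bibitem{Lac} M.~Lackenby. Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$. \emph{Invent.\ Math.} 164, 2006.

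\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J.~Comput.\ System Sci.} 43, 1991.

\bibitem{PT} S.-H. Poon and S.~Thite. Pants decomposition of the punctured plane. In \emph{Proc.\ European Workshop on Computational Geometry}, 2006.

\bibitem{Res} Yu.~G. Reshetnyak. Inextensible mappings in a space of curvature no greater than $K$. \emph{Siberian Math.~J.} 9, 1968.

\bibitem{SV} A.~Salehi Golsefidy and P.~P. Varj\'u. Expansion in perfect groups. \emph{Geom.\ Funct.\ Anal.} 22, 2012.

\end{thebibliography}

\end{document}
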